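\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Or}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\cid}{\mathrm{cid}}
\newcommand{\eJ}{e_{\Jac}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}

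\title{The complete intersection discrepancy of an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bengu\c{s}-Lasnier and Rangachev extended the L\^e--Greuel--Teissier multiplicity formula to all reduced curves, with a correction term given by linkage. We extend their formula to isolated singularities of any dimension $d$ and codimension $c$, without smoothability or depth hypotheses, and we compute how its terms change in flat families. We then ask when the Milnor number can be chosen to be conserved in all flat families, as it is for curves. We show that this is possible for $c\le2$ and for $d\ge3c-1$, and impossible for $c\ge3$ and $2\le d\le\max(c,4)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\K$. Fix $d,c\ge1$ and put $n=d+c$. We assume that the characteristic is zero or at least $d$, which is no restriction for curves and surfaces. In topological statements $\K=\C$. An \emph{isolated singularity} of type $(d,c)$ is a germ of a closed subscheme $(X,x)\subset\A^n$ such that $U:=X\setminus\{x\}$ is smooth of pure dimension $d$. We allow an embedded point at $x$. We also allow $U=\varnothing$, since an embedded point can detach in a family. Write $I\subset\Or:=\Or_{\A^n,x}$ for the ideal of $X$, write $\omega_X$ for its dualizing sheaf, and write $\ell$ for length.

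Let $F=(F_1,\dots,F_{n-1})$ be elements of $I$. Put $Z=\mathbb V(F)$ and let $W$ be the scheme-theoretic closure of $Z\setminus X$. Call $F$ \emph{admissible} if $Z=X$ near every point of $U$ and $\dim W\le1$. General $\K$-linear combinations of generators of $I$ are admissible. Put
\[I_x(X,W):=\ell\big(\Or/(I+I_W)\big).\]
With $\Lambda^j:=\bigwedge^j\K^{n-1}$, the Koszul differential of $F$ and the linkage map give a complex
\[\cC(F):\quad 0\to\omega_X\to\Lambda^{d-1}\otimes\Or/I\to\Lambda^{d-2}\otimes I/I^2\to\dots\to I^{d-1}/I^d\to0,\]
whose last term is in degree $0$. It is exact on $U$ (see Section \ref{complexes}).

\begin{defn}
The \emph{complete intersection discrepancy} of $X$ at $x$ with respect to $F$ is
\[\cid_x(X,F):=\chi(\cC(F))+h_x,\qquad\text{where } h_x:=\sum_{j<d}(-1)^j\ell\big(H^j_x(\Or_X)\big).\]
\end{defn}

We show that this is just the intersection number $I_x(X,W)$ when
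\begin{equation}\label{depth}
\depth\Or/I^k\ge d-k+1\qquad\text{for }1\le k\le d.\tag{D}
\end{equation}
Condition \eqref{depth} holds for all reduced curves. It also holds when $X$ is in the linkage class of a complete intersection (licci), for instance when $X$ is Cohen--Macaulay of codimension two or Gorenstein of codimension three.

Let $b:\widetilde X\to X$ be the blowup of the Jacobian ideal $\Jac(X,x)=\mathrm{Fitt}_d(\Omega^1_X)$. On $\widetilde X$ the Jacobian matrix of $r$ generators of $I$ factors as
\[\Or_{\widetilde X}^r\twoheadrightarrow Q\xrightarrow{\ \phi\ }S\hookrightarrow\Or_{\widetilde X}^n.\]
Here $Q$ is a quotient bundle and $S$ is a subbundle, both of rank $c$, and $\phi$ is invertible over $U$. Define the \emph{Jacobian multiplicity} $\eJ(X,x)$ by
\[\chi\big(\widetilde X,\Sym^mQ^\vee/\Sym^mS^\vee\big)=\eJ(X,x)\,\frac{m^{n-1}}{(n-1)!}+O(m^{n-2}).\]
For a curve it is the Hilbert--Samuel multiplicity of $\Jac(X,x)$. For a complete intersection it is the Buchsbaum--Rim multiplicity of the Jacobian module, in the geometric form of \cite{KT}. In general it need not be positive.

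Let $\nu:\overline X\to X$ be a resolution of the closure of $U$ which is an isomorphism over $U$. Denote by $L^p$ the complex
\[I^p/I^{p+1}\to I^{p-1}/I^p\otimes\Omega^1_{\A^n}\to\dots\to\Or/I\otimes\Omega^p_{\A^n}\]
induced by the exterior derivative, with last term in degree $0$. Thus $L^0=\Or_X$. For $p<d$ let $\delta_p$ be the Euler characteristic of the cone of the natural map $L^p\to R\nu_*\Omega^p_{\overline X}$, and put
\[\Delta_x:=(-1)^{d-1}\Big(2\delta_0+\sum_{p=1}^{d-1}(-1)^p\delta_p\Big).\]
Let $g$ be a general linear form, and let $e(R_X)$ be the degree of the top Chern class of $\Omega^1_{\overline X}$ localized at $\nu^{-1}(x)$ by $dg$. Over $\C$, let $M_g$ be the Milnor fibre of $g$ on $(X,x)$, and put
\[\mu_x:=\Delta_x+(-1)^d\big(\chi(\nu^{-1}(x))-1\big),\qquad \mu'_x:=(-1)^{d-1}\big(\chi(M_g)-1\big).\]
For a reduced curve with $r_x$ branches and multiplicity $m_x$ we get $\Delta_x=2\delta_x$, $\mu_x=2\delta_x-r_x+1$ and $\mu'_x=m_x-1$.

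\begin{thmx}\label{A}
Let $(X,x)$ be any isolated singularity of dimension $d$. For general $F$, the number $\cid_x(X,F)$ is an intrinsic invariant $\cid(X,x)$. For every resolution $\nu$ as above,
\[\eJ(X,x)+(-1)^d\,\cid(X,x)=\Delta_x+e(R_X).\]
Over $\C$ the number $\mu_x$ does not depend on $\nu$, and
\[\eJ(X,x)+(-1)^d\,\cid(X,x)=\mu_x+\mu'_x.\]
If \eqref{depth} holds, then $\cid_x(X,F)=I_x(X,W)$ for every admissible $F$.
\end{thmx}

Theorem \ref{general} is a version for arbitrary admissible $F$ that does not need a resolution. For reduced curves these statements give the multiplicity formula of Bengu\c{s}-Lasnier and Rangachev \cite{BR}, which is our starting point. For complete intersections they give the formula of Teissier \cite{Te}, L\^e \cite{Le} and Greuel \cite{Gr}.

Other extensions to higher dimension have different aims. Gaffney and Rangachev \cite{GR} treat determinantal singularities. The restricted local volumes of \cite{Ra} are attached to a family. The formulas of \cite{LNS,Za} concern Milnor fibres of maps defined on a fixed singular space. Closest to our $\mu_x$ is the Milnor number that Ebeling, Gusein-Zade and Seade \cite{EGS} define by the homological index of a $1$-form. We use their idea with a different complex, chosen so that for curves we obtain the Milnor number of Buchweitz and Greuel \cite{BG}.

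Now let $\K=\C$. A \emph{deformation} of $X$ is a flat family $\cX\subset\A^n\times T$ over a germ of a smooth curve with parameter $t$ and special fibre $X$. Write $X_t$ for a nearby fibre, taken inside a small ball about $x$. It is a \emph{smoothing} if $X_t$ is smooth of pure dimension $d$, and then we put $\mu(\cX):=(-1)^d(\chi(X_t)-1)$. Let $\cI$ be the ideal of $\cX$. A lift of $F$ to $\cI$ gives residual curves $W_t$, and we put $I(X_t,W_t):=\sum_yI_y(X_t,W_t)$. Let $\epsilon_k$ be the length of the kernel of $t$ on $\Or_{\A^n\times T}/\cI^k$, and put
\[\varepsilon(\cX):=\sum_{k=2}^d(-1)^k\binom n{d-k}\epsilon_k.\]

\begin{thmx}\label{B}
For every deformation, $0\le\epsilon_k\le\ell(H^0_x(\Or/I^k))$ and
\begin{equation}\label{jump}
\mu_x-\sum_{y\in X_t}\mu_y=(-1)^d\big(\chi(X_t)-1\big)+\varepsilon(\cX).
\end{equation}
For every smoothing and for general $F$,
\begin{equation}\label{smoothing}
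\eJ(X,x)+(-1)^dI(X_t,W_t)=\mu(\cX)+\mu'_x.
\end{equation}
If \eqref{depth} holds, or if $I$ is generated by $n$ elements, then $I(X_t,W_t)=I_x(X,W)$ in \eqref{smoothing}.
\end{thmx}

One would like a formula in which no term depends on the deformation. This is one form of the question of what the Milnor number of an arbitrary isolated singularity should be \cite[Question 7.4]{Se}. A \emph{conserved Milnor number} of type $(d,c)$ is a translation-invariant real function $\lambda$ on isolated singularities of that type which vanishes on smooth $d$-dimensional germs and satisfies
\begin{equation}\label{conserved}
\lambda(X,x)-\sum_{y\in X_t}\lambda(X_t,y)=(-1)^d\big(\chi(X_t)-1\big)
\end{equation}
for every deformation. If $\lambda$ exists, then every term of \eqref{smoothing} is determined by $(X,x)$.

For curves $\lambda$ exists by \cite{BG,BrG}; see \cite{BGR} for the corresponding conservation of the discrepancy. Pinkham's cone over the rational normal quartic \cite{Pi} shows that it does not exist in type $(2,3)$. The dependence of invariants on the smoothing was studied by Wahl \cite{Wa} and Looijenga \cite{Lo}, and the numbers $\epsilon_k$ are in the spirit of their work.

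\begin{thmx}\label{C}
\begin{enumerate}
\item[(i)] A conserved Milnor number exists if $d=1$, if $c\le2$, or if $d\ge3c-1$.
\item[(ii)] None exists if $c\ge3$ and $2\le d\le\max(c,4)$.
\item[(iii)] In every dimension $d\ge2$ there is an isolated singularity, with an embedded point, that has two smoothings with different Milnor numbers. There is also a reduced one that has two deformations whose nearby fibres have isomorphic singularities and different Euler characteristics.
\end{enumerate}
\end{thmx}

So $\lambda$ exists in all codimensions exactly when $d=1$, and in all dimensions exactly when $c\le2$. The answer is complete for $d\le4$. We do not settle the range $\max(c,4)<d<3c-1$, which contains finitely many dimensions for each $c$.

Theorem \ref{A} rests on the observation that the terms of $\cC(F)$ carry a second differential, of de Rham type, which runs in the opposite direction. The difference of the two Euler characteristics can be computed on $\widetilde X$. Section \ref{two} sets this up, and Section \ref{formula} proves Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Sections \ref{families} and \ref{conservation}.

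\section{Two complexes and the Jacobian multiplicity}\label{two}

\subsection{Relative lengths}
For a complex with homology of finite length, $\chi$ is the alternating sum of these lengths. For a complex on a scheme proper over $X$ that is exact over $U$, it is the Euler characteristic of the hypercohomology.

Let $A$ and $B$ be coherent sheaves identified away from $x$. Let $C\subset A\oplus B$ consist of the pairs that agree away from $x$. Put
\[[A:B]:=\chi(\mathrm{cone}(C\to A))-\chi(\mathrm{cone}(C\to B)).\]
Any other coherent sheaf that maps to $A$ and $B$ by compatible isomorphisms away from $x$ gives the same number, because it maps to $C$. Hence $[A:B]+[B:B']=[A:B']$. For bounded complexes whose cohomology away from $x$ lies in degree $0$, put
\[[A:B]:=[H^0A:H^0B]+\sum_{i\ne0}(-1)^i\big(\ell(H^iA)-\ell(H^iB)\big).\]
If the identification comes from a morphism $B\to A$, this is the Euler characteristic of its cone.

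\begin{lm}\label{compare}
Let $\pi:X'\to X$ be proper and an isomorphism over $U$. Let $A_\bullet$ and $B_\bullet$ be bounded complexes of coherent sheaves on $X$ and $X'$, identified and exact over $U$. Then
\[\chi(A_\bullet)-\chi(B_\bullet)=\sum_i(-1)^i[A_i:R\pi_*B_i].\]
\end{lm}

\begin{proof}
Suppose that $\pi$ is the identity. The sheaves $C_i\subset A_i\oplus B_i$ form a subcomplex. It maps to $A_\bullet$ and $B_\bullet$ with kernels and cokernels of finite length, so the claim follows from additivity of $\chi$. In general, apply this case to $\pi_*B_\bullet$ and use the hypercohomology spectral sequence, in which the $R^q\pi_*B_i$ with $q>0$ have finite length.
\end{proof}

Put $\omega_X^\bullet:=R\mathrm{Hom}(\Or_X,\Omega^n_{\A^n})[c]$, so that $\omega_X=H^0(\omega^\bullet_X)$. By local duality $H^i(\omega_X^\bullet)$ is dual to $H^{d-i}_x(\Or_X)$. Therefore
\begin{equation}\label{h}
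[\omega^\bullet_X:\omega_X]=(-1)^dh_x.
\end{equation}

\subsection{The Koszul and de Rham complexes}\label{complexes}
For a vector bundle $A$ of rank $c$ put
\[\Theta_{-1}(A):=\det A^\vee,\qquad \Theta_k(A):=\Lambda^{d-1-k}\otimes\Sym^kA\quad(0\le k\le d-1).\]
Maps $\alpha:\Or^{n-1}\to A$ and $\gamma:A\to\Or^{n-1}$ give complexes
\[\cC(\alpha):\ \Theta_{-1}\to\Theta_0\to\dots\to\Theta_{d-1},\qquad
\cD(\gamma):\ \Theta_{d-1}\to\dots\to\Theta_0\to\Theta_{-1}.\]
The maps between $\Theta_{-1}$ and $\Theta_0$ are given by $\bigwedge^c\alpha$ and $\bigwedge^c\gamma$. The other maps are the Koszul differential of $\alpha$ and the derivation extending $\gamma$. We place the last terms in homological degree $0$. So $\Theta_k$ has degree $d-1-k$ in $\cC$ and degree $k+1$ in $\cD$.

If $\alpha$ is surjective, a local splitting shows that $\Theta_0\to\dots\to\Theta_{d-1}$ is a right resolution of $\bigwedge^{d-1}\ker\alpha=\det A^\vee$. Thus $\cC(\alpha)$ is exact. If $\gamma$ is the inclusion of a subbundle, then $\Theta_{d-1}\to\dots\to\Theta_0$ is a left resolution of $\bigwedge^{d-1}\mathrm{coker}\,\gamma=\det A^\vee$, and $\cD(\gamma)$ is exact. This uses the Poincar\'e lemma in degrees below $d$, which is the reason for our assumption on the characteristic. In the same way $L^p$ resolves $\Omega^p_U$ over $U$ for $p<d$.

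On $X$ put
\[\Theta_{-1}:=\omega_X,\qquad\Theta_k:=\Lambda^{d-1-k}\otimes I^k/I^{k+1}.\]
These are the terms of $\cC(F)$. Its first map is the composite
\[\omega_X\cong\Ext^c(\Or/I,\Or)\to H^c(F;\Or)\cong H_{d-1}(F;\Or)\to\Lambda^{d-1}\otimes\Or/I\]
through the Koszul homology of $F$. Over $U$ we have $\cC(F)=\cC(\alpha)$, where $\alpha:\Or_U^{n-1}\to I/I^2$ is given by $F$. So $\cC(F)$ is exact over $U$ when $F$ is admissible.

Let $g$ be a linear form with no critical point on $U$. Identify $\Omega^1_{\A^n}/(dg)$ with $\Or^{n-1}$. The exterior derivative gives a complex
\[\cD(g):\quad\Theta_{d-1}\to\dots\to\Theta_0\to\omega_X.\]
Its last map is $dg\wedge$, followed by the canonical map $\Omega^d_X\to\omega_X$. Over $U$ it is $\cD(\gamma)$ for the differential $\gamma:I/I^2\to\Or_U^{n-1}$, so it is exact there.

\subsection{The Jacobian multiplicity}
The scheme $\widetilde X$ is the closure of the graph of the map that sends a point of $U$ to the kernel and the image of the Jacobian matrix. Indeed, the $c\times c$ minors of that matrix are, up to a common factor, the products of the Pl\"ucker coordinates of these two spaces. The bundles $Q$ and $S$ are the tautological ones, $Q$ is $b^*(I/I^2)$ modulo torsion, and $\det\phi$ generates the pullback of $\Jac(X,x)$. For $d=1$, the cokernel of $\Sym^m\phi^\vee$ therefore has length $\binom{m+c-1}{c}e(\Jac(X,x))$. This gives $\eJ(X,x)=e(\Jac(X,x))$ for curves.

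\begin{lm}\label{mult}
We have
\[\eJ(X,x)=\sum_{k=-1}^{d-1}(-1)^{k+1}[Rb_*\Theta_k(Q):Rb_*\Theta_k(S)].\]
\end{lm}

\begin{proof}
Let $Y$ be the closure of the above graph over $\Pj^n$. It is a projective scheme of dimension $d$ to which $S$ extends. Extend $Q$ to $Y$ by gluing it to $S$ along $\phi$ outside $b^{-1}(x)$. For a bundle $A$ of rank $c$ on $Y$, put $s(A):=\int_Yc(A)^{-1}$. This is the top self-intersection of $\Or(1)$ on $\mathrm{Proj}\,\Sym A^\vee$, a scheme of dimension $n-1$ \cite[\S3.1]{Ful}. Hence
\[\eJ(X,x)=s(Q)-s(S).\]

Now consider $p:\mathrm{Proj}\,\Sym A\to Y$. Taking finite differences of the Hilbert polynomial gives
\[(-1)^ds(A)=s(A^\vee)=\sum_{j=0}^{n-1}(-1)^j\binom{n-1}j\chi\big(\Or(d-1-j)\big).\]
The complex $Rp_*\Or(k)$ is $\Sym^kA$ for $k\ge0$, is zero for $-c<k<0$, and is $\det A^\vee[1-c]$ for $k=-c$. So
\[s(A)=\sum_{k=-1}^{d-1}(-1)^{k+1}\chi(Y,\Theta_k(A)).\]
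Finally, $\phi$ embeds one of $\Theta_k(Q)$ and $\Theta_k(S)$ in the other, with cokernel supported over $x$. So the difference of their Euler characteristics on $Y$ is $[Rb_*\Theta_k(Q):Rb_*\Theta_k(S)]$.
\end{proof}

\section{A multiplicity formula for an isolated singularity}\label{formula}

\subsection{The ramification index}
For a linear form $g$ with no critical point on $U$, put
\[\rho_x(g):=\chi(\cD(g))+(-1)^dh_x.\]
For a reduced curve this is $\ell(\omega_X/\Or_Xdg)$, the index of Montaldi and van Straten \cite{MvS} that is used in \cite{BR}.

Let $e(R_g)$ be the Euler characteristic of $(\Omega^\bullet_{\overline X},dg\wedge)$, with $\Omega^d_{\overline X}$ in degree $0$. Up to a twist this is the Koszul complex of the section $dg$. By Riemann--Roch, $e(R_g)$ is the degree of the localized top Chern class of that section \cite[\S14.1 and Ch.~18]{Ful}. For general $g$ it is $e(R_X)$.

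\begin{prop}\label{ramification}
We have $\rho_x(g)=\Delta_x+e(R_g)$. Over $\C$,
\begin{equation}\label{rhotop}
\rho_x(g)=\mu_x+(-1)^d\big(1-\chi(M_g)\big).
\end{equation}
In particular, $\mu_x$ does not depend on $\nu$, and it vanishes at smooth points of dimension $d$.
\end{prop}

\begin{proof}
Form the double complex $L^0\to L^1\to\dots\to L^{d-1}\to\omega_X$ with maps $dg\wedge$. For fixed $k$, its row $I^k/I^{k+1}\otimes\Omega_{\A^n}^{\le d-1-k}$ resolves $\Theta_k$. So the total complex is quasi-isomorphic to $\cD(g)$.

On the other hand, $H_0(L^p)=\Omega^p_X$, and the higher homology of $L^p$ has finite length. So $\chi(\cD(g))$ is the Euler characteristic of $\Or_X\to\Omega^1_X\to\dots\to\Omega^{d-1}_X\to\omega_X$ plus $\sum_{p<d}(-1)^{d-p}[L^p:\Omega_X^p]$. Lemma \ref{compare} and \eqref{h} now give
\[\rho_x(g)-e(R_g)=-\sum_{p<d}(-1)^{d-p}\delta_p+[\omega^\bullet_X:R\nu_*\Omega^d_{\overline X}].\]
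By Grothendieck duality, $R\mathrm{Hom}(-,\omega_X^\bullet)$ takes $\Or_X\to R\nu_*\Or_{\overline X}$ to $R\nu_*\Omega^d_{\overline X}\to\omega^\bullet_X$. It takes $\K$ to $\K[-d]$. So the last term above is $(-1)^{d-1}\delta_0$, which proves the first formula.

Over $\C$, intersect $X$ with a small ball and with the preimage under $g$ of a much smaller square. The preimage $N\subset\overline X$ of this set retracts onto $\nu^{-1}(x)$. By the Poincar\'e--Hopf theorem, the total index of $d\,\mathrm{Re}(g)$ on $N$ is $\chi(N)-\chi(M_g)$. The index of a complex $1$-form is $(-1)^d$ times that of its real part. Thus $e(R_g)=(-1)^d(\chi(\nu^{-1}(x))-\chi(M_g))$, and \eqref{rhotop} follows.
\end{proof}

\subsection{The multiplicity formula}
On $\widetilde X$, the sequence $F$ gives a map $\alpha_F:\Or^{n-1}\to Q$. The form $g$ gives a map $\gamma_g:S\to\Or^n/(dg)=\Or^{n-1}$.

\begin{thm}\label{general}
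Let $F$ be admissible, and let $g$ have no critical point on $U$. Then
\[\rho_x(g)-(-1)^d\cid_x(X,F)=\eJ(X,x)+\chi(\cD(\gamma_g))-(-1)^d\chi(\cC(\alpha_F)).\]
The complexes $\cD(\gamma_g)$ and $\cC(\alpha_F)$ are exact for general $g$ and general $F$, respectively.
\end{thm}

\begin{proof}
Lemma \ref{compare} gives
\begin{align*}
\chi(\cD(g))-\chi(\cD(\gamma_g))&=\sum_k(-1)^{k+1}[\Theta_k:Rb_*\Theta_k(S)],\\
(-1)^d\big(\chi(\cC(F))-\chi(\cC(\alpha_F))\big)&=\sum_k(-1)^{k+1}[\Theta_k:Rb_*\Theta_k(Q)].
\end{align*}
Subtract the second line from the first and apply Lemma \ref{mult}. The terms $h_x$ in $\rho_x$ and $\cid_x$ cancel, and the formula follows.

The fibre $b^{-1}(x)$ has dimension at most $d-1$. The bundle $Q$ is generated by the generators of $I$, so $c+d-1$ general combinations of them generate $Q$ along this fibre. The bundle $\Or^n/S$ has rank $d$ and is generated by differentials of linear forms, so a general $dg$ does not vanish along the fibre. Both assertions are dimension counts, valid in any characteristic. After shrinking $X$, the map $\alpha_F$ is then surjective and $\gamma_g$ is the inclusion of a subbundle. Hence both complexes are exact.
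\end{proof}

The same count shows that a general $F$ is admissible, because the generators of $I$ have no common zero outside $X$. For a reduced curve, $\chi(\cC(\alpha_F))=e(\Jac(Z,x))-e(\Jac(X,x))$. So Theorem \ref{general} also contains the formula of \cite{BR} for special $Z$.

\begin{proof}[Proof of the formulas in Theorem \ref{A}]
They follow from Theorem \ref{general} and Proposition \ref{ramification}. Theorem \ref{general} also shows that $\cid_x(X,F)$ is the same for all admissible $F$ that generate $Q$. This condition does not depend on the generators of $I$.

Add a coordinate $z$ to the ambient space and adjoin it to $I$ and to $F$. Then $Q$ becomes $Q\oplus\Or$ and $\mathrm{gr}_I\Or$ becomes $(\mathrm{gr}_I\Or)[z]$. The complex $\cC(F)$ is replaced by a quasi-isomorphic one. Any two embeddings of $(X,x)$ become formally isomorphic after adding coordinates, and completion preserves lengths. So $\cid(X,x)$ is intrinsic.
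\end{proof}

\subsection{The discrepancy as an intersection number}
A licci ideal is strongly Cohen--Macaulay \cite{Hu}. A strongly Cohen--Macaulay ideal that is a complete intersection on the punctured spectrum satisfies \eqref{depth} \cite[\S2]{Ul}. The next proposition completes the proof of Theorem \ref{A}. It is a form of the duality for residual intersections developed in \cite{Ul,EU}, and we prove it directly.

\begin{prop}\label{length}
If \eqref{depth} holds and $F$ is admissible, then $\cid_x(X,F)=I_x(X,W)$.
\end{prop}

\begin{proof}
The scheme $X$ is Cohen--Macaulay, so $h_x=0$. If $d=1$, then $X$ and $W$ are geometrically linked. The map from $\omega_X=I_W/(F)$ to $\Or_X$ is injective with image $I_W\Or_X$, and we are done.

Let $d\ge2$. Let $K$ be the Koszul complex of $F$ over $\Or$. Let $K^{(u)}\subset K$ be the subcomplex with terms $\Lambda^j\otimes I^{u-j}$, where $I^k=\Or$ for $k\le0$. Write $E^i:=\Ext^i_{\Or}(-,\Or)$.

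The ideal $(F)$ has height $c$, and $\dim I/(F)\le1<d$. So the top homology of $K$ is $H_{d-1}(K)=E^c(\Or/(F))=\omega_X$. The complexes $K^{(d-1)}$ and $K$ agree in degrees $\ge d-1$. We therefore get a morphism $\omega_X[d-1]\to K^{(d-1)}$ in the derived category. The cone of its composite with the projection to $K^{(d-1)}/K^{(d)}$ is $\cC(F)$. Thus there is a triangle
\begin{equation}\label{triangle}
K^{(d)}\oplus\omega_X[d-1]\to K^{(d-1)}\to\cC(F).
\end{equation}

For $u\le d$, the $j$th term of $K/K^{(u)}$ has depth at least $j+1$ by \eqref{depth}. So $E^i(K/K^{(u)})=0$ for $i\ge n$. It follows that $E^n(K^{(u)})=0$, and that
\[\Or/(F)=E^{n-1}(K)\to E^{n-1}(K^{(u)})\]
is surjective.

At a point of $U$, the complex $K$ is the Koszul complex of $c$ regular generators of $I$ and $d-1$ zeros. So $K^{(d)}$ is exact there, and $\omega_X[d-1]\to K$ is a split injection. Outside $X$, the complex $K^{(d)}=K$ resolves $\Or_W$.

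By \eqref{depth}, the $j$th terms of $K^{(d)}$ and of $\cC(F)$ have depth at least $j$. Their homology in positive degrees has finite length. By the acyclicity lemma, both complexes have homology only in degree $0$. Since $H_0(K^{(d)})$ has dimension at most one, $E^{n-1}(K^{(d)})$ has no nonzero submodule of finite length. It is a quotient of $\Or$ that agrees with $\Or_W$ away from $x$, so it is $\Or/I_W$.

Next, $E^{n-1}(\omega_X[d-1])=E^c(\omega_X)\cong\Or/I$. The image of $1\in E^{n-1}(K)$ in this ring has no zero on $U$, by the splitting above. As $d\ge2$, it is a unit. Now \eqref{triangle} gives
\[E^n(\cC(F))\cong\mathrm{coker}(\Or\to\Or/I_W\oplus\Or/I)\cong\Or/(I+I_W).\]
The module on the left has the same length as $H_0(\cC(F))$, and that length is $\cid_x(X,F)$.
\end{proof}

\section{The discrepancy in families}\label{families}

From now on $\K=\C$. For a complex $P$ on $\A^n\times T$, write $P|_t$ for its derived restriction to a fibre. We use the following conservation principle. If the homology of $P$ is coherent and finite over $T$, then $\chi(P|_t)$ is independent of $t$. Indeed, it is the alternating sum of the ranks of the homology over $T$.

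\begin{prop}\label{change}
For admissible $F$, and for $g$ with no critical point on $U$,
\[\rho_x(g)=\sum_{y\in X_t}\rho_y(g)+\varepsilon(\cX),\qquad
\cid_x(X,F)=\sum_{y\in X_t}\cid_y(X_t,F_t)+(-1)^d\varepsilon(\cX).\]
\end{prop}

\begin{proof}
Admissibility says that the support of $I/(F)$ has dimension at most one and meets $X$ in a finite set. By semicontinuity, $F_t$ is admissible at every point of $X_t$.

Form the complexes $\cC$ and $\cD$ relative to $T$, from $\mathcal G_k:=\cI^k/\cI^{k+1}$ and $\omega_{\cX}$. The map $\Omega^d_{\cX/T}\to\omega_{\cX}$ is $\wedge\,dt$ followed by the canonical map. These complexes are exact near $U$, so their homology is finite over $T$. By generic flatness, they restrict to the complexes of $X_t$ for small $t\ne0$. At $t=0$ we compare their terms with those on $X$.

The long exact Tor sequence of $0\to\mathcal G_k\to\Or_{\A^n\times T}/\cI^{k+1}\to\Or_{\A^n\times T}/\cI^k\to0$ gives
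\[[\mathcal G_k|_0:I^k/I^{k+1}]=\epsilon_k-\epsilon_{k+1},\qquad\text{where }\epsilon_0=\epsilon_1=0.\]
The dualizing complex commutes with derived restriction to every fibre, and the cone of $\omega_{\cX}\to\omega^\bullet_{\cX}$ has homology finite over $T$. So the conservation principle and \eqref{h} give
\[[\omega_{\cX}|_0:\omega_X]=(-1)^d\Big(h_x-\sum_yh_y\Big).\]
By Lemma \ref{compare} and the conservation principle,
\[\sum_y\rho_y(g)=\rho_x(g)+\sum_{k=0}^{d-1}(-1)^{k+1}\binom{n-1}{d-1-k}(\epsilon_k-\epsilon_{k+1})=\rho_x(g)-\varepsilon(\cX).\]
The complex $\cC$ has the same terms, with all signs multiplied by $(-1)^d$. This gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $H$ be the $t$-power torsion of $\Or_{\A^n\times T}/\cI^k$. It has finite length, because $\cX\to T$ is smooth along $U$. So $\epsilon_k=\ell(H/tH)$. The quotient by $H$ is flat over $T$, so $H/tH$ embeds in $\Or/I^k$. This proves the bound on $\epsilon_k$.

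Over a small disc, the general fibre of $g$ on $X_t$ is the Milnor fibre $M_g$ of $g$ on $(X,x)$. Each critical point $y$ changes the Euler characteristic of its fibre by $1-\chi(M_{g,y})$, where $M_{g,y}$ is the Milnor fibre at $y$. Hence
\[\chi(X_t)-\chi(M_g)=\sum_y\big(1-\chi(M_{g,y})\big).\]
Together with \eqref{rhotop} and the first formula of Proposition \ref{change}, this gives \eqref{jump}.

For a smoothing, \eqref{jump} reads $\mu_x=\mu(\cX)+\varepsilon(\cX)$. Smooth germs satisfy \eqref{depth}. So Propositions \ref{length} and \ref{change} give
\[\cid(X,x)=I(X_t,W_t)+(-1)^d\varepsilon(\cX).\]
Substituting both identities in Theorem \ref{A} gives \eqref{smoothing}.

If \eqref{depth} holds, then $\epsilon_k=0$ for $k\le d$. So $I(X_t,W_t)=\cid(X,x)=I_x(X,W)$.

If $I$ is generated by $n$ elements, a general $F$ extends to generators $(F,F_n)$ of $I$. Their lifts generate $\cI$. The curves $W$ and $W_t$ are Cohen--Macaulay, so $I_x(X,W)$ and $I(X_t,W_t)$ are their intersection numbers with the divisor of $F_n$. As cycles, they are the fibres of the residual surface of the lifted $F$, since they agree with those fibres away from finitely many points. Conservation of number gives $I(X_t,W_t)=I_x(X,W)$.
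\end{proof}

\begin{ex}
Let $X\subset\C^{m+1}$ be the cone over the rational normal curve of degree $m\ge2$. Then $\widetilde X$ is the blowup of the vertex, with exceptional curve $E$ and $E^2=-m$. We have $Q=S(-E)$ and $S^\vee|_E=\Or_{\Pj^1}(2)^{m-1}$. So
\[\chi\big(\Sym^jQ^\vee/\Sym^jS^\vee\big)=\binom{j+m-2}{m-2}\sum_{i=1}^j(2j-mi+1).\]
Thus $\eJ(X,x)=m(m-1)(4-m)/2$. Also $\mu'_x=m-1$.

For $m=3$ the curve $W$ is empty, and \eqref{smoothing} reads $3+0=1+2$. For $m=4$, Pinkham's two smoothings have Milnor numbers $1$ and $0$, so $I(X_t,W_t)$ is $4$ and $3$. Here $I$ has $n+1$ generators. So the bound on the number of generators in Theorem \ref{B} is sharp.
\end{ex}

\section{Conserved Milnor numbers}\label{conservation}

We prove Theorem \ref{C}. For $d=1$ we have $\varepsilon(\cX)=0$, so $\lambda=\mu$ works.

\subsection{Codimension at most two}
Let $c\le2$, and let $P$ be a finite free resolution of $I$. Its graded symmetric power $\Sym^kP$ is well defined up to homotopy and maps to $I^k$. This map is a quasi-isomorphism away from $x$. Indeed, $P$ is locally equivalent there to $\Or$ or to a Koszul presentation $\Or\to\Or^2$. In the second case $\Sym^kP$ is equivalent to the Hilbert--Burch resolution $\Sym^{k-1}\Or^2\to\Sym^k\Or^2$ of $I^k$. Put
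\[\sigma_k(X,x):=[\Sym^kP:I^k],\qquad
\lambda(X,x):=\mu_x-\sum_{k=2}^d(-1)^k\binom n{d-k}\sigma_k(X,x).\]

Given a deformation, let $\mathcal P$ be a finite free resolution of $\cI$. By flatness it restricts to a resolution of the ideal of each fibre. The cone of $\Sym^k\mathcal P\to\cI^k$ has homology finite over $T$. Moreover $\cI^k|_0=\cI^k/t\cI^k$ maps onto $I^k$ with kernel of length $\epsilon_k$. The conservation principle gives
\[\sigma_k(X,x)-\epsilon_k=\sum_y\sigma_k(X_t,y).\]
With \eqref{jump}, this shows that $\lambda$ satisfies \eqref{conserved}.

\subsection{Small codimension}
Write $\partial X$ for the link of $(X,x)$. The next lemma is a local Barth theorem of a known kind (cf.\ \cite{Og,GS}). We include a short proof.

\begin{lm}\label{barth}
We have $H^k(\partial X;\Q)=0$ for $0<k<d-c$.
\end{lm}

\begin{proof}
Let $A=\tau_{<d}Rj_*\Q_U$, where $j:U\to X$ is the inclusion. Then $A[d]$ is the intersection complex, so $(A\boxtimes A)[2d]$ is perverse on $X\times X$. Restriction to the zero set of one function has perverse amplitude $[-1,0]$ \cite[4.1.10]{BBD}, and the diagonal is cut out by $n$ functions. Therefore $H^k_x(A\otimes A)=0$ for $k<2d-n=d-c$. In these degrees the cup product
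\[\bigoplus_{i+i'=k}H^i(\partial X)\otimes H^{i'}(\partial X)\to H^k(\partial X)\]
is thus injective. It kills $\xi\otimes1-1\otimes\xi$, so $\xi=0$ for every class $\xi$ of degree $k>0$.
\end{proof}

Suppose that $c\ge3$ and $d\ge3c-1$. Let $N$ be the normal bundle of $U$ in $\C^n$. The real classes $c_j(N)$ with $0<j<c$ vanish on $\partial X$ by Lemma \ref{barth}. So does $c_c(N)$, because it is the Euler class of the normal bundle of $\partial X$ in a sphere. Hence the Chern classes of positive degree of the tangent bundle vanish on $\partial X$ as well.

On the Grassmannian of $d$-planes in $\C^n$, fix closed forms $\tau_j$ and $\theta_j$ representing the Chern classes of the tautological subbundle and quotient bundle. The Euler class of the subbundle is represented by $-\sum_{j=1}^c\theta_j\wedge\tau_{d-j}$. So there is a global angular form $\Pi$, defined off its zero section, with $d\Pi=\sum_{j=1}^c\theta_j\wedge\tau_{d-j}$. Pull these forms back by the Gauss map.

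On $\partial X$, choose an outward vector field $v$ tangent to $X$ and forms $\eta_j$ with $d\eta_j=\theta_j$. Put
\[\beta(X,x):=\int_{\partial X}\Big(v^*\Pi-\sum_{j=1}^c\eta_j\wedge\tau_{d-j}\Big).\]
This does not depend on the $\eta_j$, because each $\tau_{d-j}$ is exact on $\partial X$. The integrand is closed on any manifold on which the data are defined. By Stokes' theorem on $\partial X\times[0,1]$, the integral does not depend on $v$ or on the radius of the sphere. For the same reason it can be computed on the outer boundary $\partial X_t$ of a nearby fibre.

Let $\Sigma\subset X_t$ be the finite set of points where $X_t$ is not smooth of dimension $d$. Remove small open balls about these points to get a manifold $M$. The Stein space $X_t$ has no homology above degree $d$ \cite{Ha}. So for $k<d$, duality and excision give
\[H^k(M,\partial X_t)\cong H_{2d-k}(X_t,\Sigma)=0.\]
Since $2c<d$, the forms $\theta_1,\dots,\theta_c$ are exact on $M$. Choose the $\eta_j$ on all of $M$. Choose a vector field on $M$ with isolated zeros that is outward on $\partial X_t$ and radial about each point of $\Sigma$. The sum of its indices is $\chi(M)$, as the boundary components have odd dimension. Stokes' theorem gives
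\[\beta(X,x)-\sum_{y\in\Sigma}\beta(X_t,y)=\chi(M)=\chi(X_t)-|\Sigma|.\]
For a smooth germ of dimension $d$ the same argument gives $\beta=1$. Thus $\lambda=(-1)^d(\beta-1)$ is a conserved Milnor number. This completes the proof of Theorem \ref{C}(i).

\subsection{Varieties with a common hyperplane section}
By a \emph{pair} we mean two smooth $d$-dimensional projective schemes $Y_1,Y_2$ in a projective space that meet a hyperplane $H=\mathbb V(t)$ transversally in the same nonempty scheme $V$. Its \emph{vector} is
\[\big(\chi(\Or_{Y_1})-\chi(\Or_{Y_2}),\ \chi(Y_1)-\chi(Y_2)\big).\]
The Hilbert polynomials of $Y_1$ and $Y_2$ differ by the constant $\chi(\Or_{Y_1})-\chi(\Or_{Y_2})$. We turn pairs into smoothings by sweeping out the cone, as in \cite{Pi}.

\begin{lm}\label{proportional}
If a conserved Milnor number of type $(d,c)$ exists, then the vectors of all pairs in $\Pj^n$ lie on one line through the origin.
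\end{lm}

\begin{proof}
Put $a:=\lambda(\text{reduced point})+(-1)^d$. We first show that replacing $I$ by a subideal of colength one increases $\lambda$ by $a$.

These subideals form a flat family over the projective space of hyperplanes in $I/\mathfrak m_xI$. All members have the same support and agree away from $x$. So $\lambda$ is constant on this family by \eqref{conserved}. One member is the flat limit of $X\sqcup\{p\}$ as $p$ approaches $x$ along a line not contained in $X$. For this member, \eqref{conserved} gives the claim. By induction, a subideal of colength $l$ increases $\lambda$ by $al$.

The affine cone over $Y_i$, with the function $t$, is a smoothing of a scheme $X_i\subset\C^n$. Its Milnor fibre is homotopy equivalent to $Y_i\setminus V$. The ideal of $X_i$ has finite colength $l_i$ in the saturated ideal of $V$. The Hilbert function of $Y_i$ is the sum function of that of $X_i$, so $l_1-l_2=\chi(\Or_{Y_1})-\chi(\Or_{Y_2})$. Therefore
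\[(-1)^d\big(\chi(Y_1)-\chi(Y_2)\big)=\lambda(X_1)-\lambda(X_2)=a\big(\chi(\Or_{Y_1})-\chi(\Or_{Y_2})\big).\qedhere\]
\end{proof}

To construct pairs in $\Pj^m$, take $N\gg0$ and put
\[\cE_1:=\Big(\bigwedge\nolimits^{\mathrm{even}}T_{\Pj^m}(-1)\Big)(N),\qquad
\cE_2:=\Big(\bigwedge\nolimits^{\mathrm{odd}}T_{\Pj^m}(-1)\Big)(N).\]
Both bundles have rank $s=2^{m-1}$. Since $T_{\Pj^m}(-1)|_H=T_H(-1)\oplus\Or_H$, their restrictions to $H$ are isomorphic. Since $c_m(T_{\Pj^m}(-1))$ is the class of a point,
\begin{equation}\label{ch}
\mathrm{ch}(\cE_1)-\mathrm{ch}(\cE_2)=(-1)^m[\mathrm{pt}].
\end{equation}
Both bundles are globally generated, and every section over $H$ extends to each of them. So a general pair of sections that agree on $H$ is general in each factor.

\begin{lm}\label{pairs}
Let $d\ge2$ and $q\ge\max(1,d-2)$. There is a pair in $\Pj^{d+q+1}$ whose vector is a nonzero multiple of $(r_q,1)$, where
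\[r_q:=\frac{[z^d]\big((e^z-1)/z\big)^q}{[z^d](1-z)^{-q}}.\]
Moreover $r_q<r_{q+1}$.
\end{lm}

\begin{proof}
Put $m=d+q+1$ and $k=s-q$. Let $Y_i$ be the degeneracy loci of general maps $\Or^k\to\cE_i$ that agree on $H$. They have codimension $q+1$. The loci of corank two have codimension $2(q+2)>m$, so they are empty. By Bertini's theorem the $Y_i$ are smooth and transversal to $H$. Each $Y_i$ is isomorphic to the zero locus of a regular section of $\cE_i\boxtimes\Or(1)$ on $\Pj^m\times\Pj^{k-1}$.

Let $\Phi$ be a power series with constant term $1$, and put $\psi(z)=z/\Phi(z)$. Let $h$ and $z$ be the hyperplane classes of the two factors, and let $e_j$ be the Chern roots of $\cE_i$. The genus of $Y_i$ associated with $\Phi$ is
\[\int\Phi(h)^{m+1}\Phi(z)^k\prod_j\psi(z+e_j).\]
As Laurent series in $z$,
\[\prod_j\psi(z+e_j)=\psi(z)^s\exp\Big(\sum_{l\ge1}(\log\psi)^{(l)}(z)\,\mathrm{ch}_l(\cE_i)\Big).\]
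The polar part of $(\log\psi)^{(m)}$ is $(-1)^{m-1}(m-1)!\,z^{-m}$. So by \eqref{ch}, the genera of $Y_1$ and $Y_2$ differ by
\[(-1)^m\operatorname*{Res}_{z=0}\psi^q(\log\psi)^{(m)}=-(m-1)!\,[z^d]\Phi(z)^{-q}.\]
Take $\Phi=z/(1-e^{-z})$ and $\Phi=1+z$. This gives the stated vector. It is nonzero, so $V$ is nonempty.

The number $r_q$ is the mean of $\prod_l1/(i_l+1)!$ over all ways of writing $d=i_1+\dots+i_q$ with $i_l\ge0$. Let $w_j$ be the mean of this product over the compositions of $d$ into $j$ positive parts. Then
\[r_q=\frac{\sum_j\binom qj\binom{d-1}{j-1}w_j}{\sum_j\binom qj\binom{d-1}{j-1}}.\]
A uniformly random composition into $j+1$ parts arises from one into $j$ parts by adding a random cut. A cut increases the product strictly, because $(i+1)!\,(i'+1)!<(i+i'+1)!$ for $i,i'\ge1$. So $w_1<\dots<w_d$.

Now $\binom qj=\binom{q+1}j\frac{q+1-j}{q+1}$. Thus passing from $q+1$ to $q$ multiplies the weights by a strictly decreasing function of $j$. For $q+1$, both $j=1$ and $j=2$ have positive weight. Hence $r_q<r_{q+1}$.
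\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Suppose that $c\ge3$ and $2\le d\le c$. Lemma \ref{pairs} with $q=c-1$ and $q=c-2$ gives pairs in $\Pj^n$ and in $\Pj^{n-1}\subset\Pj^n$. Their vectors are linearly independent, so Lemma \ref{proportional} applies.

The remaining case is $(d,c)=(4,3)$. Lemma \ref{pairs} gives a pair in $\Pj^7$ with ratio $r_2=31/1800$. For a second pair, put $\cE_i':=\cE_i\oplus\Or(N)$, which has odd rank. The two bundles have the same determinant $L$. Take general sections of $\bigwedge^2\cE_i'$ that agree on $H$, and let $Y_i$ be the loci of corank at least three. Corank five has codimension $10$, so the $Y_i$ are smooth fourfolds transversal to $H$. They have the Pfaffian resolutions \cite{BE}
\[0\to L^{-2}\to\cE_i'^{\vee}\otimes L^{-1}\to\cE_i'\otimes L^{-1}\to\Or\to\Or_{Y_i}\to0.\]
By \eqref{ch}, $\chi(\Or_{Y_1})-\chi(\Or_{Y_2})=\pm2$. Also $\omega_{Y_i}=L^2(-8)|_{Y_i}$.

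Characteristic numbers divisible by $h$ are computed on $V$, so they agree for $Y_1$ and $Y_2$. Modulo $h$ we have $c_1(Y_i)=0$. We also have $c_4(Y_i)=c_2(Y_i)^2$ modulo $h$, because the normal bundle has rank three. Therefore $\mathrm{td}_4=(3c_2^2-c_4)/720=c_4/360$ modulo $h$. So this pair has ratio $1/360\ne r_2$, and Lemma \ref{proportional} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(iii)]
Lemma \ref{pairs} gives two pairs with linearly independent integer vectors. Take disjoint unions of copies of them, exchanging the two members where necessary. We obtain a pair $Y_1,Y_2$ with equal Hilbert polynomials and $\chi(Y_1)\ne\chi(Y_2)$.

Put $R_i:=\bigoplus_{j\ge0}H^0(Y_i,\Or(j))$. Choose $N\ge2$ such that $\Or_{Y_i}(j)$ has no higher cohomology for $j\ge N-1$. Then $p:=\dim(R_i)_{N-1}$ does not depend on $i$. Put
\[A:=\C\oplus\bigoplus_{j\ge N}H^0(V,\Or(j)).\]
This is the ring of a reduced isolated singularity of dimension $d$.

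The algebra $\C[t]+(R_i)_{\ge N}$ is flat over $\C[t]$, with general fibre $Y_i\setminus V$. Its special fibre is the trivial extension of $A$ by the vector space $t(R_i)_{N-1}/\C t^N$. This space has dimension $p-1$ and is killed by the maximal ideal. So the special fibre does not depend on $i$, which proves the first assertion.

For the second, choose a set $\Sigma_i\subset Y_i\setminus V$ of $p$ points that impose independent conditions on $(R_i)_{N-1}$. Let $J_i\subset R_i$ be its ideal. Then $(J_i)_j=0$ for $j<N$, and
\[(R_i)_j=(J_i)_j\oplus t^{j-N+1}(R_i)_{N-1}\qquad\text{for }j\ge N.\]
Also $J_i\cap tR_i=tJ_i$. So the flat $\C[t]$-algebra $\C[t]\oplus J_i$ has special fibre $A$. Its general fibre is $Y_i\setminus V$ with the points of $\Sigma_i$ glued transversally to one point. This singularity is the same for $i=1$ and $i=2$. The Euler characteristics of the two fibres are $\chi(Y_i)-\chi(V)-p+1$, and these differ.
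\end{proof}

\end{document}
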